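\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{enumitem}
\usepackage{hyperref}
\setenumerate[1]{label=(\roman*)}

\newcommand\C{{\mathbb C}}
\newcommand\Q{{\mathbb Q}}
\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\cO{{\mathcal O}}
\newcommand\cT{{\mathcal T}}
\newcommand\cD{{\mathcal D}}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Gr}{Gr}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Bilipschitz type and Hodge spectrum]{The outer bilipschitz type of a surface in $\C^3$ determines its Hodge spectrum}
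\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that two reduced complex surface germs in $\C^3$ that are bilipschitz homeomorphic for the outer metric have the same Hodge spectrum. The singularities may be non-isolated, and the homeomorphism is not assumed to be subanalytic, to preserve the orientation, or to extend to $\C^3$. On the way, we show that the outer metric determines the numerical data of Jung's method for a generic projection, and that those data determine the spectrum. The theorem fails for the inner metric, and it fails for complete intersections.
\end{abstract}

\maketitle

\section{Introduction}

A complex analytic germ $(X,0)\subset(\C^n,0)$ carries two metrics: the \emph{outer} one, which is the restriction of the Euclidean distance, and the \emph{inner} one, which is the associated length metric. Up to bilipschitz homeomorphism neither depends on the embedding, and the first determines the second. Fantini and Pichon \cite{FP25} proved that the inner bilipschitz type of a normal surface germ determines its oriented topological type and its minimal plumbing graph. A basic problem of the subject is to go beyond topology and find which \emph{analytic} invariants the metrics determine \cite[Question~3]{Pic20}.

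For surfaces, the outer metric determines the multiplicity, by a theorem of Fern\'andez de Bobadilla, Fernandes and Sampaio \cite{FFS18}. For normal surfaces, Neumann and Pichon \cite{NP12} showed that it also determines the geometry of generic hyperplane sections, polar curves and discriminants. For an isolated singularity in $\C^3$ they recover the Milnor number, from which Laufer's formula \cite{Lau77} gives the geometric genus. However, they also showed that the outer metric does \emph{not} determine the embedded topological type \cite{NP17}. Their examples are superisolated singularities whose monodromies have different Jordan forms \cite{Art94}. An outer bilipschitz homeomorphism therefore induces no equivalence of Milnor fibrations. We prove that it nevertheless preserves the eigenvalues of the monodromy, and even their distribution along the Hodge filtration.

Let $(X,0)\subset(\C^3,0)$ have reduced equation $f=0$, with Milnor fiber $F_f$. Steenbrink's \emph{Hodge spectrum} \cite{Ste77,Ste89} is the fractional polynomial
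\[
\Sp(X,0)=\sum_{\alpha\in\Q}n_\alpha T^\alpha,\qquad
n_\alpha=\sum_j(-1)^j\dim\Gr_F^{\lfloor3-\alpha\rfloor}\widetilde H^j(F_f,\C)_{\exp(-2\pi i\alpha)},
\]
where the subscript denotes a generalized eigenspace of the monodromy. It does not depend on the choice of $f$.

\begin{maintheorem}\label{thm:A}
Let $(X,0)$ and $(X',0)$ be reduced complex surface germs in $(\C^3,0)$, with arbitrary singularities. If they are bilipschitz homeomorphic for the outer metric, then $\Sp(X,0)=\Sp(X',0)$.
\end{maintheorem}

In particular, the two germs have the same monodromy zeta function. If the singularities are isolated, they have the same characteristic polynomial of the monodromy, equivariant signatures, minimal exponent, log canonical threshold and jumping numbers, since all of these can be read from the spectrum \cite{Ste77,Bud03}.

The link between the metric and the spectrum is Jung's method (see \cite{Pop11}). Choose linear coordinates in which $f$ is a Weierstrass polynomial in $z$ whose degree $d$ is the multiplicity of $X$. Let $\Delta\subset\C^2$ be the reduced discriminant curve, and assume that the line $\{x=0\}$ is not tangent to it. Let $S\to(\C^2,0)$ be the minimal embedded resolution of $\Delta\cup\{x=0\}$ that factors through the blowup of the origin, and let $\partial S$ be the reduced total transform. We call the double points of $\partial S$ \emph{corners}. At a corner, choose coordinates $u=(u_1,u_2)$ with $\partial S=\{u_1u_2=0\}$. By the Abhyankar--Jung theorem the roots $\zeta_1,\dots,\zeta_d$ of $f$ are fractional power series in $u$, and up to units we have
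\begin{equation}\label{eq:datum}
x=u^{a},\qquad dx\wedge dy=u^{a+b}\,\frac{du_1\wedge du_2}{u_1u_2},\qquad \zeta_i-\zeta_j=u^{\lambda_{ij}},
\end{equation}
with $a,b\in\Z^2$ and $\lambda_{ij}\in\Q_{\geq0}^2$. The \emph{datum} of the corner is $(a,b,(\lambda_{ij}))$, up to renumbering the roots and exchanging $u_1$ and $u_2$. The \emph{Jung type} of $X$ in the given coordinates is the list of the data of all the corners, counted with repetitions. Theorem~\ref{thm:A} is the combination of the next two results.

\begin{maintheorem}\label{thm:B}
The outer bilipschitz type of a reduced surface germ in $(\C^3,0)$ determines, in generic linear coordinates, the embedded topological type of $\Delta$ and the Jung type.
\end{maintheorem}

\begin{maintheorem}\label{thm:C}
The Jung type of a reduced surface germ in $(\C^3,0)$ determines its Hodge spectrum.
\end{maintheorem}

For normal surfaces, the statement about $\Delta$ in Theorem~\ref{thm:B} is due to Neumann and Pichon \cite[Theorem~1.2]{NP12}; our proof is independent of theirs. The closest precedent of Theorem~\ref{thm:C} is the computation of the spectrum of an irreducible quasi-ordinary germ from its characteristic exponents, by Gonz\'alez P\'erez and Gonz\'alez Villa \cite{GG14}. Note that the Jung type does not record how the roots at different corners are matched, and so it forgets the global braid monodromy.

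Combining Theorem~\ref{thm:B} with results of Parusi\'nski and P\u aunescu \cite{PP23,PP26}, we can also drop normality from the equivalence between Lipschitz and Zariski equisingularity found in \cite{NP12}.

\begin{maincorollary}\label{cor:D}
For an analytic family of reduced surface germs $(X_s,0)\subset(\C^3,0)$, with $s\in(\C^l,0)$, the following are equivalent:
\begin{enumerate}
\item The outer bilipschitz type of $(X_s,0)$ is constant;
\item The family is Zariski equisingular in generic linear coordinates;
\item The family is bilipschitz trivial.
\end{enumerate}
\end{maincorollary}

The proofs go as follows. In Section~\ref{sec:tree} we rescale $X$ inside infinitesimal balls. The limits are cones or cylinders over plane curves, and the balls in which something other than parallel planes can be seen form a finite tree. We show that this tree, suitably labeled, is a bilipschitz invariant. The rescaling argument goes back to Sampaio's work on tangent cones \cite{Sam16}, and its formulation over a valued field is close to that of Halupczok \cite{Hal14}. In Section~\ref{sec:jung} we reconstruct a generic projection from the labeled tree. The monodromy of the roots is recovered from their distances by a counting argument, so that no question of orientation arises. In Section~\ref{sec:hodge} we compute the spectrum by Riemann--Roch on a toroidal model. The forms $dx/x$, $dx\wedge dy$ and $dz$ express its logarithmic cotangent bundle in terms of boundary divisors, and this localizes the whole computation at the corners.

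Theorem~\ref{thm:A} is sharp in three directions. By the examples of \cite{NP17}, it cannot be extended to the spectral pairs, which also record the weight filtration. It is false for the inner metric (Remark~\ref{rem:inner}), and it is false for complete intersections (Remark~\ref{rem:icis}). We do not know whether it holds for hypersurfaces of higher dimension (Remark~\ref{rem:higher}).

\section{The tree of essential balls}\label{sec:tree}

The only result of Lipschitz geometry that the proof of Theorem~\ref{thm:A} relies on is the following one.

\begin{theorem}[\cite{FFS18}]\label{thm:FFS}
Outer bilipschitz homeomorphic germs of complex analytic surfaces have the same multiplicity. Outer bilipschitz homeomorphic affine algebraic surfaces have the same degree.
\end{theorem}

Let $\phi\colon(X,0)\to(X',0)$ be an outer bilipschitz homeomorphism. By Theorem~\ref{thm:FFS} it preserves the singular locus, and we may assume that $X$ and $X'$ both have multiplicity $d\geq2$.

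Fix a nonprincipal ultrafilter on $\mathbb N$ and let $K$ be the corresponding ultrapower of $\C$. Sets and functions given by sequences of sets and functions are called \emph{internal}. The bounded elements of $K$ form a valuation ring, whose residue map $\st$, with values in $\C$, is the limit along the ultrafilter. Let $v\colon K^\times\to\Gamma$ be the valuation; the valuation of a vector is the least valuation of its coordinates. Fix an infinitesimal $t\neq0$ and put $v(t)=1$, so that $\Q\subset\Gamma$. Convergent series can be evaluated at infinitesimal points, and we also write $X$ for the set of infinitesimal zeros of $f$ in $K^3$. The map $\phi$ acts on this set and satisfies $v(\phi(p)-\phi(p'))=v(p-p')$.

By a \emph{closed ball} we mean a set $B(p,r)=\{p'\in K^3\mid v(p'-p)\geq r\}$ which is either the \emph{root ball} $B(0,1)$ or satisfies $v(p)=1<r$. We call $r\in\Gamma$ its \emph{rate}. Choose $\rho\in K$ with $v(\rho)=r$, and divide the Taylor expansion of $w\mapsto f(p+\rho w)$ by its largest coefficient. Some derivative of order $d$ of $f$ is not infinitesimal at $p$. By Cauchy's estimates, the standard part of the rescaled function is therefore a nonzero polynomial $P_B$ of degree at most $d$. The \emph{zoom} of $B$ is its zero set $Z_B\subset\C^3$. By Hurwitz's theorem, $Z_B$ is the image of $X\cap B$ under the reduction map $p'\mapsto\st((p'-p)/\rho)$. Hence, for $p\in X$, the map $\phi$ induces a bilipschitz homeomorphism
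\begin{equation}\label{eq:zoom}
Z_{B(p,r)}\longrightarrow Z_{B(\phi(p),r)}.
\end{equation}

The fibers $B_e$ of the reduction map, for $e\in\C^3$, are the \emph{open balls}; for the root ball we exclude the fiber containing $0$. An open or closed ball is \emph{flat} if it contains no singular point of $X$ and the zoom of every closed ball contained in it is a possibly empty union of parallel planes. Flatness is preserved by $\phi$. Indeed, a zoom is a union of parallel planes if and only if all of its connected components have degree one, so that Theorem~\ref{thm:FFS} applies to \eqref{eq:zoom}.

Given linear coordinates $(x,y,z)$, we call the direction of the $z$-axis \emph{vertical} and we write $\Pi=\{f=\partial f/\partial z=0\}$. This is a curve, the \emph{polar curve}, whenever the vertical direction is not in the tangent cone of $X$. It contains the singular locus.

\begin{lemma}\label{lem:flat}
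Let $B$ be a closed ball and let $U=B_e$ be an open ball, with $e\in Z_B$.
\begin{enumerate}
\item Assume that $U$ does not meet $\Pi$ and that $Z_B$ does not contain the vertical line through $e$. Then, in a polydisc of non-infinitesimal size around $e$, the rescaled surface is a disjoint union of graphs $z=g_i(x,y)$ of bounded internal holomorphic functions, and each difference $g_i-g_j$ has constant positive valuation. In particular, $B_{e'}$ is flat for all $e'$ near $e$.
\item Assume that $U$ is flat. Then the tangent cone of $Z_B$ at $e$ is a plane, and this plane is the standard part of $T_pX$ for every $p\in X\cap U$. Thus \textup{(i)} applies to every direction transverse to it.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Choose a small polydisc centered at $e$ in which $Z_B$ is finite over the base, and in which $e$ is the only point of its fiber. By Rouch\'e's theorem the rescaled surface is a finite cover of the base as well. As $\Pi$ is internal and does not meet $U$, its rescaled distance to $e$ is not infinitesimal. After shrinking the polydisc the cover is thus unramified, and so it is a union of graphs.

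Let $h=g_i-g_j$, restricted to a disc through the center of the base and normalized to take the value $1$ there. It does not vanish. By uniform finiteness in subanalytic families, it takes the value $2$ at most $m$ times, where $m$ depends only on $f$. Then $h^{1/(m+1)}$ omits $0$ and one of the $(m+1)$-th roots of $2$, and Schottky's theorem bounds $|h|$ on the disc of half the radius by a constant depending only on $m$. The same holds for $1/h$. Hence $v(g_i-g_j)$ is constant on a smaller polydisc, and it is positive because it is positive at the center.

It follows that the $g_i$ have a common standard part $g$. Their second derivatives are bounded. So in a ball of infinitesimal rescaled radius each graph that meets the ball reduces to a plane, parallel to the tangent plane of the graph of $g$. This proves flatness.

(ii) Let $r$ be the rate of $B$, and write the Taylor expansion of $f$ at $p$ as a sum of forms $F_k$ of degree $k\geq1$. We have $F_1\neq0$, as $p$ is a smooth point. The polynomial $P_{B(p,r')}$ is made of the reductions of those $F_k$ for which $v(F_k)+kr'$ is minimal. As $r'$ increases from $r$, we run through vertices $k_0>k_1>\dots>k_m=1$ of the Newton polygon, and the reduction of $F_{k_0}$ is the initial form of $P_B$ at $e$. Any two consecutive vertices appear together in some $P_{B(p,r')}$ with $r'>r$, which by flatness is a polynomial in one linear form. So the reductions of all the $F_{k_j}$ are, up to constants, powers of the reduction of $F_1$.
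\end{proof}

If $U$ is a flat open ball, the \emph{sheets} of $U$ are the classes of points of $X\cap U$ that can be joined by an internal path in $X\cap U$. They correspond to the graphs of Lemma~\ref{lem:flat}. The \emph{contact} of two sheets is the largest value of $v(p-p')$ for $p$ in one and $p'$ in the other; since the $g_i$ are Lipschitz, it equals $r+v(g_i-g_j)$. We call a bijection that preserves contacts an \emph{isometry}, and we call the isometry class of the set of sheets the \emph{type} of $U$. The type is preserved by $\phi$. It is locally constant in $e$, and it is also the isometry class of the intersection of $X\cap U$ with any line that meets $U$ and whose direction is transverse to $Z_B$ at $e$.

A closed ball is \emph{essential} if it is not flat. A point $e\in Z_B$ is \emph{special} if $B_e$ is not flat. By a \emph{Puiseux arc} we mean a triple $\gamma(x)=(x,y(x),z(x))$ of convergent Puiseux series of order at least $1$. It can be evaluated at any $\xi\in K$ with $v(\xi)=1$, once the necessary root of $\xi$ has been chosen. We put $B(p,\infty)=\{p\}$.

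\begin{lemma}\label{lem:arcs}
The zoom of a ball $B(p,r)$ with $r>1$ is a cylinder of direction $\st(p/t)$. If $x$ is a generic linear form, there are finitely many Puiseux arcs $\gamma_j$ and numbers $s_j\in\Q_{>1}\cup\{\infty\}$ such that a ball other than the root ball is non-flat if and only if it contains some $B(\gamma_j(\xi),s_j)$.
\end{lemma}

\begin{proof}
Let $B=B(p,r)$ with $r>1$. Take a vertical direction outside the tangent cone of $X$ which is not \emph{asymptotic} for $B$, that is, which is not a zero of the top-degree form of $P_B$. By Puiseux's theorem, the points of $\Pi\cap B$ reduce to finitely many lines. By Lemma~\ref{lem:flat}, outside these lines $Z_B$ is smooth and its tangent planes are standard parts of tangent planes of $X$. By Whitney's lemma these planes contain the direction $\st(p/t)$, which proves the first claim.

We also observe that
\begin{equation}\label{eq:polar}
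\text{if $B$ does not meet $\Pi$, then $B$ is flat.}
\end{equation}
Indeed, in this case all the balls $B_e$ are flat, and $Z_B\to\C^2$ is a finite unramified cover. So $Z_B$ is a disjoint union of graphs of entire functions of linear growth, that is, of parallel planes.

By Lemma~\ref{lem:flat}(i), the special points of the root ball lie on the tangent lines of one fixed polar curve. Choose $x$ nonzero on these lines, and such that the line $\{x=0\}$ is transverse to the reduced projectivized tangent cone. Fix $d+1$ directions in the plane $\{x=0\}$, outside the tangent cone. Let $B$ be an essential ball of rate greater than $1$. By the first claim, the top-degree form of $P_B$ does not vanish identically on $\{x=0\}$, so one of the $d+1$ directions is not asymptotic for $B$. By \eqref{eq:polar}, $B$ meets one of the $d+1$ corresponding polar curves.

Let the $\gamma_j$ be the Puiseux arcs contained in these curves, with all their conjugates. Put $s_j=\infty$ if $\gamma_j$ lies in the singular locus. Otherwise, note that the Taylor coefficients of $f$ along $\gamma_j$ are Puiseux series. So the set of rates $r$ for which the zoom of $B(\gamma_j(\xi),r)$ is not a union of parallel planes does not depend on $\xi$. If this set has elements greater than $1$, then it has a largest one, which is a slope of the Newton polygon, and we call it $s_j$. If it has none, we discard $\gamma_j$.
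\end{proof}

From now on $x$ is chosen as in this proof. The \emph{essential tree} $\cT$ of $X$ consists of a root, of rate $1$, and of the pairs $(j,r)$ with $r\in\Q$ and $1<r\leq s_j$, where $(i,r)$ and $(j,r)$ are identified if $\ord(\gamma_i-\gamma_j)\geq r$. We call its elements \emph{nodes}. The root is represented by the root ball, and the node $(j,r)$ is represented by the balls $B(\gamma_j(\xi),r)$.

For such a ball $B$, let $C_B\subset\C^2$ be the reduced curve cut on $Z_B$ by the plane $x=\xi$. If $r>1$, then $Z_B$ is the cylinder over $C_B$. For the root, $C_B$ is the affine part of the projectivized tangent cone. By Lemma~\ref{lem:arcs}, the special points of $Z_B$ fill finitely many lines (punctured at $0$ for the root). These lines correspond to the special points of $C_B$, and also to the edges of $\cT$ that leave the node.

Let $C$ be an irreducible component of $C_B$, and let $C^\circ$ be the complement in $C$ of the special points. It is smooth and connected. We \emph{label} the node with the following data, for every $C$:
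\begin{enumerate}
\item The degree $\delta_C$ of $C$, and its multiplicity $m_e(C)$ at each special point $e$;
\item The Euler characteristic $\chi(C^\circ)$;
\item The common type $\tau_C$ of the open balls $B_e$, for $e\in C^\circ$.
\end{enumerate}
The label does not depend on $\xi$. Indeed, with $\rho=\xi^r$ the curve $C_B$ and its special points do not depend on $\xi$. Moreover, after choosing a non-asymptotic vertical direction, $\tau_C$ is given by the contacts of the Puiseux roots of $f(x,y_j(x)+cx^r,z)$ for a generic $c\in\C$, where $y_j$ is the second coordinate of $\gamma_j$.

\begin{proposition}\label{prop:tree}
The labeled essential trees of $X$ and $X'$ are isomorphic, by an isomorphism that preserves the rates.
\end{proposition}

\begin{proof}
Say that two nodes are \emph{related} if they are represented by balls that correspond under $\phi$. The homeomorphism \eqref{eq:zoom} then preserves special points, and so it matches the edges leaving the two nodes. It also matches the irreducible components of the zooms, since those are the closures of the connected components of the non-special locus. It preserves $\tau_C$, and by Theorem~\ref{thm:FFS} it preserves $\delta_C$ and $m_e(C)$.

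It preserves $\chi(C^\circ)$ too. For $r>1$ this is clear. For the root, let $\widehat C^\circ$ be the union of $C^\circ$ with its $\delta_C$ points at infinity. The corresponding component of the non-special locus is a $\C^*$-bundle over $\widehat C^\circ$. Its first Betti number is $b_1(\widehat C^\circ)+1$ if $C$ has a special point, and $b_1(\widehat C^\circ)$ otherwise. Thus related nodes have isomorphic labels.

Let $1=r_0<\dots<r_m$ contain all the finite $s_j$ and all the contact orders of the arcs $\gamma_j$, for both surfaces, and put $r_{m+1}=\infty$. We show by descending induction on $k$ that related nodes of rate $r_k$ carry isomorphic labeled subtrees. Let $B$ and $B'$ be corresponding balls that represent them, and consider an edge leaving the first node. There is a point $p=\gamma_j(\xi)\in B$ such that the balls $B(p,r)$, for rational $r$ with $r_k<r\leq r_{k+1}$, represent the nodes of this edge. The balls $B(\phi(p),r)$ are essential, so they represent the nodes of the matching edge. The two edges therefore have the same labels at every rate, and if $k<m$ the induction hypothesis applies to their endpoints. As the two roots are related, the proposition follows.
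\end{proof}

\section{Proof of Theorem~\ref{thm:B} and Corollary~\ref{cor:D}}\label{sec:jung}

We begin by showing that the contacts between roots determine their monodromy. In one variable this is classical, and it is the basis of the Lipschitz classification of plane curves (see \cite{NP14}). Let $\nu\in\Z^k$ act on fractional power series in $u=(u_1,\dots,u_k)$ by $u^\lambda\mapsto\exp(2\pi i\langle\nu,\lambda\rangle)u^\lambda$.

\begin{lemma}\label{lem:count}
Let $H\subset\Z^k$ be a subgroup of finite index. Let $R$ and $R'$ be finite $H$-stable sets of fractional power series, each carrying an $H$-invariant labeling. Assume that the difference of two distinct elements of $R$, or of $R'$, is always a monomial times a unit. If some bijection $R\to R'$ preserves the labels and the exponents of the differences, then some $H$-equivariant bijection does.
\end{lemma}

\begin{proof}
We argue by induction on $|R|$, the case $|R|\leq1$ being trivial. Among the exponents of the differences of three elements, two are equal and the third is at least as large. So there is a least exponent $\lambda$. Let $\beta$ be the mean of $R$, which is $H$-invariant, and for $\zeta\in R$ let $c_\zeta$ be the constant term of $(\zeta-\beta)/u^\lambda$. The values of $c_\zeta$ split $R$ into at least two classes, and two elements lie in different classes exactly when their difference has exponent $\lambda$. The given bijection thus matches the classes of $R$ with those of $R'$.

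The group $H$ acts on the numbers $c_\zeta$ through the character $\theta(\nu)=\exp(2\pi i\langle\nu,\lambda\rangle)$. Let $m$ be the order of $\theta$. If $m=1$, all the classes are $H$-stable and we conclude by induction. Assume that $m>1$. A class with $c_\zeta\neq0$ has stabilizer $\ker\theta$, and its orbit consists of $m$ classes that are isomorphic as labeled sets with exponents. The class with $c_\zeta=0$, if there is one, is $H$-stable. Counting modulo $m$ the classes of each isomorphism type therefore tells us whether this central class exists, what its type is, and how many free orbits of each type there are. We apply the induction hypothesis to the central classes with the group $H$, and to representatives of the free orbits with the group $\ker\theta$, and we extend by equivariance.
\end{proof}

Let us now specify the generic coordinates. Along each arc $\gamma_j$, the polynomial $P_B$ changes only at the slopes of a Newton polygon. So, except at finitely many nodes of $\cT$, the curve $C_B$ is a union of lines through its unique special point, and only finitely many directions of lines occur. Hence all but finitely many directions in the plane $\{x=0\}$, when taken as the vertical direction, have the following properties at every node:
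\begin{enumerate}
\item The vertical direction is not asymptotic to $C_B$, and it is not tangent to $C_B$ at a special point;
\item Vertical tangencies at non-special points, which we call \emph{folds}, are simple;
\item A vertical line contains at most one point that is special or a fold.
\end{enumerate}
We fix such a direction, and coordinates $(x,y,z)$ in which it is the $z$-axis. The coordinate systems obtained in this way form a dense set. The points at infinity of the curve of the root are non-special, and the vertical direction is transverse there. By Lemma~\ref{lem:flat}, no branch of $\Pi$ is tangent to the plane $\{x=0\}$, and so $\Delta$ is not tangent to the line $\{x=0\}$.

By Hurwitz's formula, the number of folds on a component $C$ is
\begin{equation}\label{eq:folds}
\varphi_C=\delta_C-\sum_e m_e(C)-\chi(C^\circ),
\end{equation}
which is determined by the label.

We embed the field $P$ of convergent Puiseux series in $K$ by setting $x=t$, and we work in the plane $x=t$. The \emph{fiber} over an element $y\in P$ with $v(y)\geq1$ is the set of the roots $z\in P$ of $f(t,y,z)$, endowed with the contacts $v(z-z')$. Let $R\subset P$ be the set of the Puiseux roots of $\Delta$.

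\begin{lemma}\label{lem:fold}
Let $e$ be a fold on a component $C$ of $C_B$. The points of $\Pi\cap B_e$ in the plane $x=t$ project bijectively onto a set $\{y_i\}\subset R$ that is isometric to $\tau_C$. If $y\notin R$ lies in the projection of $B_e$, then the isometry class of the part of its fiber contained in $B_e$ is determined by the rate of $B$ and the numbers $v(y-y_i)$ and $v(y_i-y_j)$.
\end{lemma}

\begin{proof}
We use rescaled coordinates centered at $e$. By Lemma~\ref{lem:flat}, applied to the direction of the $y$-axis, the sheets are graphs $y=g_i(z)$ whose common standard part has a nondegenerate critical point at $0$. So each $g_i$ has a unique infinitesimal critical point $z_i$. Write $g_i=y_i+w_i^2$, where $y_i=g_i(z_i)$ and the $w_i$ are local coordinates with the same standard part.

Put $\kappa=v(g_i-g_j)>0$. By Cauchy's estimates, the derivatives of $g_i-g_j$ have valuation at least $\kappa$. It follows that $v(z_i-z_j)\geq\kappa$ and $v(w_i-w_j)\geq\kappa$. In the sum
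\[
y_i-y_j=(g_i-g_j)(z_i)+\big(g_j(z_i)-g_j(z_j)\big)
\]
the second term has valuation at least $2\kappa$. Hence $v(y_i-y_j)=\kappa$, which proves the first claim.

The points of the fiber are the solutions of $w_i(z)=\sigma$, where $\sigma^2=y-y_i$. Let $w_j(z')=\sigma'$ be a solution on another sheet. As $\sigma+\sigma'$ is infinitesimal, we have $v(\sigma-\sigma')=\kappa-v(\sigma+\sigma')<\kappa$, and therefore
\[
v(z-z')=v\big(w_i(z)-w_i(z')\big)=v(\sigma-\sigma').
\]
The same equality clearly holds on a single sheet. So the fiber in $B_e$ is isometric to the set $\{\pm\sqrt{y-y_i}\}$. Choose square roots with the same leading term whenever the elements $y-y_i$ have the same leading term. For such a pair $i\neq j$, the contact is $\kappa-v(y-y_i)/2$ if the signs agree and $v(y-y_i)/2$ if they do not. For any other pair it is $\min(v(y-y_i),v(y-y_j))/2$.
\end{proof}

Let $\cD$ be the tree of the closed discs in $P$, of rational rate at least $1$, that meet $R$. Its ends are the elements of $R$. For $y\in P\setminus R$ with $v(y)\geq1$, let $\mathsf D(y)$ be the smallest disc of $\cD$ that contains $y$.

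\begin{proposition}\label{prop:fibers}
The isometry class of the fiber over $y$ depends only on $\mathsf D(y)$. The tree $\cD$, with its rates and with these isometry classes, is determined by the labeled tree $\cT$.
\end{proposition}

\begin{proof}
Distinct special points of a node have distinct projections, so the projection to the $y$-line embeds $\cT$ in the tree of discs. Its image lies in $\cD$, by \eqref{eq:polar}. A singular point of $X$ in the plane $x=t$ is the end of an infinite edge of $\cT$. Any other point of $X$ with coordinates in $P$ lies in a smallest node $B$, and so in a flat open ball $B_e$. By Lemma~\ref{lem:flat}, it can belong to $\Pi$ only if $e$ is a fold. By Lemma~\ref{lem:fold} and our genericity conditions, $\cD$ is thus obtained from $\cT$ by attaching at each node, for each component $C$, exactly $\varphi_C$ copies of the tree of the ultrametric set $\tau_C$.

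Let $B$ be the smallest node whose projection contains $y$. The fiber over $y$ is the union of the following pieces.

First, let $\widetilde B$ be a node strictly larger than $B$, and let $e$ be its special point in the direction of $B$. The vertical line through $e$ meets each component $C$ of $C_{\widetilde B}$ in $\delta_C-m_e(C)$ other points. They are non-special and the intersection is transverse there, so each of them contributes a copy of $\tau_C$. The contact of such a copy with the other ones, and with the part of the fiber lying in $\widetilde B_e$, is the rate of $\widetilde B$. Only finitely many nodes contribute.

Second, the vertical line defined by $y$ contains no special point of $C_B$. If it contains no fold, then $\mathsf D(y)$ is the projection of $B$, and each component $C$ contributes $\delta_C$ copies of $\tau_C$, whose mutual contact is the rate of $B$. If it contains a fold of $C$, then two of these copies are replaced by the set described in Lemma~\ref{lem:fold}. In that case $\mathsf D(y)$ lies in the corresponding attached tree and determines the numbers $v(y-y_i)$.

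By \eqref{eq:folds}, this description involves only $\mathsf D(y)$ and the labels.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Label each $\eta\in R$ with the function that associates with a rational number $q\geq1$ the isometry class attached to the disc of center $\eta$ and rate $q$. This labeling is invariant under conjugation of Puiseux series. Propositions~\ref{prop:tree} and \ref{prop:fibers} give an isometry $R\to R'$ that preserves the labels, and by Lemma~\ref{lem:count} we can take it to be equivariant. We obtain a bijection between the branches of $\Delta$ and those of $\Delta'$ that preserves characteristic exponents, intersection numbers and labels. So $\Delta$ and $\Delta'$ have the same embedded topological type. This identifies the corners of $S$ with those of $S'$, preserving the vectors $a$ and $b$ and the multiplicities of the total transform of each branch.

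Consider a corner that is not on the strict transform of $\{x=0\}$, and let $\omega\in\Z_{>0}^2$. The arc $u=(s^{\omega_1},s^{\omega_2})$ defines an element $y\in P$ with $v(y)\geq1$, whose fiber has contacts $\langle\lambda_{ij},\omega\rangle/\langle a,\omega\rangle$. Let $y'$ be defined in the same way at the corresponding corner of $S'$. For a branch of $\Delta$ with roots $\eta_k$, the sum $\sum_kv(y-\eta_k)$ is the valuation at $y$ of its equation, and so it is the same for $y'$ and the corresponding branch. This sum is a strictly increasing function of $\max_kv(y-\eta_k)$, and that function depends only on the characteristic exponents of the branch. Thus $y$ and $y'$ have the same contact with corresponding branches, and their fibers are isometric. Choosing $\omega$ so that it separates the finitely many vectors $\lambda_{ij}$ and $\lambda'_{ij}$, we deduce that the two corners have the same datum.

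At the remaining corner, the exponents $\lambda_{ij}$ vanish along the strict transform of $\{x=0\}$. Their values along the first exceptional curve can be read at any other corner of that curve.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:D}]
The implication (iii)$\Rightarrow$(i) is trivial, and (ii)$\Rightarrow$(iii) is \cite[Theorem~2.1]{PP23}. By \cite[Theorem~0.2]{PP26}, condition (ii) holds as soon as four numbers, computed for each $X_s$ in generic linear coordinates, are constant: the multiplicities of $X_s$, of the discriminant of its equation, of the reduced curve $\Delta$, and of the discriminant of $\Delta$. The second one is the order of $\prod_{i\neq j}(\zeta_i-\zeta_j)$ along the first exceptional curve, so it is determined by the Jung type. The last two are determined by the topological type of $\Delta$. Therefore Theorem~\ref{thm:B} gives (i)$\Rightarrow$(ii).
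\end{proof}

\section{Jung type and Hodge spectrum}\label{sec:hodge}

We now prove Theorem~\ref{thm:C}. We first construct a model on which $f$ has normal crossings. Let $G$ be the symmetric group on $d$ letters. Let $\widetilde S\to S$ be the normal, possibly disconnected, $G$-cover whose fibers outside $\partial S$ are the orderings of the roots of $f$. The roots $\zeta_i$ are holomorphic functions on $\widetilde S$. Let $Y_0$ be the normalized blowup of $\widetilde S\times\C$ along the product of the ideals $(z-\zeta_i,z-\zeta_j)$, and take as its boundary the preimage of $\partial S$ together with the zero set of $f$.

This space is toroidal, with the following charts. Near a point $s\in\widetilde S$ over the exceptional curve of $S$, write $\zeta_i-\zeta_j=u^{\lambda_{ij}}$ up to a unit, where $u$ stands for the local equations of $\partial S$, and put $\lambda_{ii}=\infty$. A \emph{cluster} is a set of the form $I=\{j\mid\lambda_{ij}\geq\lambda_{ik}\}$. Let $\lambda_I$ be the least exponent within $I$, and let $\lambda_I^-$ be that of the next larger cluster, or $0$ if there is none. Put
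\[
w_I=z-\frac1{|I|}\sum_{i\in I}\zeta_i.
\]
The fiber of $Y_0$ over $s$ is covered by open subsets of the toric charts, in the coordinates $(u,w_I)$, that are given by the cones
\begin{equation}\label{eq:charts}
\lambda_I^-\leq\ord w_I\leq\lambda_I\qquad\text{and, if $|I|>1$,}\qquad\ord w_I\geq\lambda_I.
\end{equation}
On these open subsets every $z-\zeta_j$ is a monomial times a unit. The boundary is the toric one, except that in the second chart the divisor $w_I/u^{\lambda_I}=0$ is not part of it. A point over $s$ lies in a chart of the cluster of those $i$ for which $z-\zeta_i$ is divisible by all the $z-\zeta_j$ at that point. If the point is fixed by $g\in G$, then this cluster is $g$-stable and $w_I$ is $g$-invariant. So \emph{$g$ acts on the chart as an element of the torus}.

We define three $G$-invariant Cartier divisors supported on the boundary. The first, $A_1$, is the divisor of $x$. The second is such that $A_1+A_2$ is the pullback of the divisor of $dx\wedge dy$, seen as a section of $\Omega^2_S(\log\partial S)$. The third, $A_3$, is the divisor of $dz$, seen as a relative logarithmic form over $S$. In the two charts \eqref{eq:charts}, $A_3$ is the divisor of $w_I$ and of $u^{\lambda_I}$ respectively.

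The vectors $a$ and $b$ of \eqref{eq:datum} are linearly independent. Indeed, the coefficients of $(A_1,A_2)$ are $(1,0)$ along $\{x=0\}$, $(1,1)$ along the first exceptional curve, and $(0,1)$ along $\Delta$. Blowing up a smooth point of an exceptional curve adds $(0,1)$ to its coefficients, and blowing up a corner preserves independence. It follows that $(A_1,A_2,A_3)$ embeds each cone of the cone complex of $Y_0$ in $\R^3$. In particular, an element of $G$ that fixes a point preserves each boundary component through that point.

Let $X$ and $X'$ have the same Jung type. In the disjoint union of the cone complexes of $Y_0$ and $Y_0'$, identify the cones that have the same image in $\R^3$ and the same lattice. Choose a projective regular subdivision of the resulting finite complex \cite{KKMS73}, and pull it back. We obtain a smooth $G$-threefold $Y\to Y_0$ whose boundary $D=\sum D_j$ has simple normal crossings, and similarly for $X'$.

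By Lemma~\ref{lem:count}, the datum of a corner determines the local monodromy $\Z^2\to G$ together with the exponents $\lambda_{ij}$, up to conjugation. It therefore determines the clusters, the charts \eqref{eq:charts} with their lattices and subdivisions, and the action of $G$ on them. \emph{All of these are the same over corresponding corners of $S$ and $S'$.}

The form $dx/x$ is a nowhere vanishing section of $\Omega^1_S(\log\partial S)$ near the exceptional curve. Since $dx/x$, $dx\wedge dy$ and $dz$ are $G$-invariant, in equivariant $K$-theory we have
\begin{equation}\label{eq:cotangent}
[\Omega^1_Y(\log D)]=[\cO_Y]+[\cO_Y(A_1+A_2)]+[\cO_Y(A_3)].
\end{equation}

Let $N=\sum N_jD_j$ be the divisor of $f$, and let $W\subset Y$ be the preimage of $0\in\C^3$. By a \emph{stratum} we mean a connected component $V$ of an intersection of some of the $D_j$, and we write $\partial V$ for the divisor cut on $V$ by the components that do not contain it. The set $W$ is a union of projective strata. For $\alpha\in\Q$, consider the polynomial
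\[
H_\alpha(T)=\sum_{j,p}(-1)^j\big[\Gr_F^pH^j(W,\psi_f\C_Y)_\alpha\big]\,T^p,
\]
whose coefficients are virtual representations of $G$. Here $\psi_f$ denotes nearby cycles, and the subscript denotes the generalized eigenspace of the monodromy that corresponds to $f^\alpha$. We have
\begin{equation}\label{eq:hodge}
H_\alpha(T)=\sum_V(1-T)^{n(V)-1}\sum_p(-T)^p\,\chi\big(V,\Omega^p_V(\log\partial V)(-\partial V)\otimes\cO_Y(\lceil\alpha N\rceil)\big).
\end{equation}
The sum runs over the strata $V\subset W$ such that $\alpha N_j\in\Z$ for all $D_j\supset V$, and $n(V)$ is the number of components $D_j\supset V$ with $N_j>0$.

This is the standard formula for nearby cycles along a normal crossings divisor (see \cite{Ste77}, \cite[\S3]{Sai90} and \cite[\S4.2]{DL98}). On $V\setminus\partial V$, the cohomology sheaves of the eigenspace are the exterior powers of the constant Hodge structure $\Q(-1)^{n(V)-1}$, tensored with the unitary local system of rank one defined by $f^\alpha$. The inner sum computes the cohomology with compact supports of this local system, by means of its extension with residues in $(0,1]$. This description is canonical, hence $G$-equivariant, and the stabilizer of $V$ acts trivially on the constant factor because it preserves each $D_j\supset V$.

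\begin{proposition}\label{prop:local}
For every $g\in G$, the trace of $g$ on $H_\alpha(T)$ is the same for $X$ and for $X'$.
\end{proposition}

\begin{proof}
We apply the holomorphic Lefschetz formula \cite[(4.6)]{AS68} to \eqref{eq:hodge}. It writes the trace as a sum of integrals over the connected components $\Phi$ of the fixed loci $V^g$. The integrands are characteristic classes of the eigenbundles of $g$ in $TV|_\Phi$ and in the bundles appearing in \eqref{eq:hodge}. Every $D_j$ that meets $\Phi$ is $g$-stable, and near $\Phi$ the residue sequences give
\begin{align*}
[\Omega_V^1(\log\partial V)]&=[\Omega^1_Y(\log D)|_V]-\operatorname{codim}(V)\,[\cO_V],\\
[\Omega^1_V]&=[\Omega_V^1(\log\partial V)]-\sum_{D_j\not\supset V}\big([\cO_V]-[\cO_V(-D_j)]\big).
\end{align*}
Together with \eqref{eq:cotangent}, this expresses all the bundles involved in terms of the line bundles $\cO_Y(D_j)$. So the integrand is a polynomial in the classes $D_j$. The coefficient of a monomial depends only on the following information about the components that occur in the monomial or contain $\Phi$: which of them contain $V$, their coefficients in $A_1$, $A_2$, $A_3$ and $N$, and the eigenvalues of $g$ on $\cO_Y(D_j)|_\Phi$.

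The components of $D$ that do not contain $\Phi$ cut a normal crossings divisor on $\Phi$. Call a point of $\Phi$ \emph{marked} if it lies on $\dim\Phi$ of them. We claim that the integral over $\Phi$ is a sum over its marked points, each term being determined by the above information for the components through that point. If $\Phi$ is a point, there is nothing to prove.

Assume that $\Phi$ is a curve. If $D_k\not\supset\Phi$, then $D_k\cdot\Phi$ is the number of marked points on $D_k$. For the components containing $\Phi$ we use linear relations. We always have $A_1\cdot\Phi=0$, since $A_1$ is principal. Moreover $A_1$ is nonzero on the cone spanned by the components containing $\Phi$, because $\Phi\subset W$. There are three cases.
\begin{enumerate}
\item The curve $\Phi$ lies on only one component $D_i$. Then the relation $A_1\cdot\Phi=0$ determines $D_i\cdot\Phi$.
\item The curve $\Phi$ lies on two components, and $A_1$ and $A_2$ are independent on their cone. Then $\Phi$ maps to a corner of $S$, so $A_2\cdot\Phi=0$.
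\item The curve $\Phi$ lies on two components, and $A_1$ and $A_2$ are proportional on their cone. Then $A_1$ and $A_3$ are independent on it. Under the residue map $\Omega^1_Y(\log D)|_\Phi\to\cO_\Phi^2$, the logarithmic forms coming from $S$ land in a constant subbundle of rank one. The line bundle $\cO_Y(A_3)|_\Phi$ of relative forms thus surjects onto $\cO_\Phi$, and $A_3\cdot\Phi=0$.
\end{enumerate}
In the last two cases we have two independent linear equations for the two unknown degrees. In every case, each unknown degree is therefore a linear combination of the numbers $D_k\cdot\Phi$ with $D_k\not\supset\Phi$. The coefficient of $D_k\cdot\Phi$ involves only the coefficients of $A_1$, $A_2$ and $A_3$ along $D_k$ and along the components containing $\Phi$. This proves the claim for curves, and the computation applies to every double curve in $W$.

If $\Phi$ is a surface, it is a component $D_i\subset W$. For $j\neq i$, a number $D_i\cdot D_j\cdot D_k$ is a sum of degrees on double curves, which we have just computed. The relation $D_i^2\cdot A_1=0$ expresses $D_i^3$ in terms of the numbers $D_i^2\cdot D_j$. The claim follows.

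Finally, $g$ acts near a marked point as an element of the torus of a chart. So $\Phi$ is locally an orbit closure, and the marked point is an orbit of dimension zero. Over a smooth point of $\partial S$ the charts are products with a disc on which $g$ acts trivially, so all marked points lie over corners.

Over a given corner, they are of two kinds. Those of the first kind are triple points of $D$, and they correspond to the $g$-stable three-dimensional cones. Those of the second kind lie on a divisor $w_I/u^{\lambda_I}=0$. They occur for the $g$-stable clusters $I$ such that $g$ acts nontrivially on $u^{\lambda_I}$ and stabilizes no maximal proper subcluster of $I$, and they correspond to the two-dimensional cones that subdivide the face $\ord w_I=\lambda_I$. In both cases, the list of these points, the pairs $(V,\Phi)$ through them and the local information above are read from the subdivided charts and the action of $G$. So corresponding corners of $S$ and $S'$ give the same contribution to the trace.
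\end{proof}

\begin{proof}[End of the proofs of Theorems~\ref{thm:C} and \ref{thm:A}]
The $G$-invariant part of $H_\alpha(T)$ computes the nearby cycles of $f$ on $Y/G$. Over $\{f\neq0\}$, the map $Y/G\to\C^3$ is the map $S^+\times\C\to\C^2\times\C$, where $S^+\to S$ is the toric modification at the corners induced by our subdivision. It is an isomorphism outside the $z$-axis. Its fiber over a point of the axis is a tree of $\ell$ rational curves, where $\ell$ is the number of corners of $S^+$ minus the number of branches of $\Delta$. This number is the same for $X$ and $X'$, since the branches of $\Delta$ correspond to the corners at which a coordinate of $a$ vanishes.

Nearby cycles commute with proper direct images \cite{Sai90}, and $f$ restricts to $z^d$ on the axis. Hence
\[
H_\alpha(T)^G=\sum_{j,p}(-1)^j\dim\Gr_F^pH^j(F_f,\C)_\alpha\,T^p+
\begin{cases}\ell\, T&\text{if }d\alpha\in\Z,\\0&\text{otherwise.}\end{cases}
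\]
By Proposition~\ref{prop:local}, the left-hand side is the same for $X$ and $X'$, for every $\alpha$. So the two germs have the same spectrum. This proves Theorem~\ref{thm:C}, and together with Theorem~\ref{thm:B} it proves Theorem~\ref{thm:A}.
\end{proof}

\begin{remark}\label{rem:inner}
Unlike the oriented topological type \cite{FP25}, the spectrum is not determined by the inner metric. Consider the isolated singularities
\[
X=\{z^4=x^8+y^8\},\qquad X'=\{(z^2-xy)^2=x^{10}+y^{10}\}.
\]
For both of them, the normalized blowup of the origin is smooth, and its exceptional divisor is a single smooth curve $E$ of genus $9$ and self-intersection $-4$. For $X$ it is a cyclic cover of degree $4$ of a line, branched at $8$ points, and for $X'$ it is a double cover of a conic, branched at $20$ points. The links are therefore diffeomorphic. Neither germ has a thin part, so both are metrically conical by \cite{BNP14}, and they are inner bilipschitz homeomorphic.

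By adjunction the canonical divisor is $-5E$, so the geometric genus $p_g$ is the codimension of the ideal of functions of order at least $5$ along $E$. On $X$, the functions $x$, $y$ and $z$ have orders $1$, $1$ and $2$, and $p_g=15+6+1=22$. On $X'$, this ideal is $(x,y,z)^5+(z^2-xy)$, and $p_g=1+3+5+7+9=25$. Since $p_g$ is the number of spectral numbers in $(0,1]$, the two spectra differ.
\end{remark}

\begin{remark}\label{rem:icis}
Outside the class of hypersurfaces, the outer metric does not even determine $p_g$. Smooth complete intersection curves in $\mathbb P^4$ of multidegrees $(2,6,6)$ and $(3,3,8)$ both have degree $72$ and canonical bundle $\cO(9)$. The cones over them thus have diffeomorphic links, and the radial extension of a diffeomorphism is outer bilipschitz. The geometric genus of such a cone is the coefficient of $T^9$ in $\prod_i(1-T^{d_i})/(1-T)^6$, where $(d_1,d_2,d_3)$ is the multidegree. It equals $1110$ in the first case and $1128$ in the second.
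\end{remark}

\begin{remark}\label{rem:higher}
Our proof does not extend to hypersurfaces of higher dimension. Theorem~\ref{thm:FFS} fails for germs of dimension three in higher codimension \cite{BFSV20}, and such germs occur as singular strata of hypersurfaces. The proof of Theorem~\ref{thm:B} also relies on the fact that, for a curve, the number of folds is determined by the degree, the multiplicities and the Euler characteristic.
\end{remark}

\end{document}
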